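\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bo}{\bar\omega}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
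\title{Reducibility of linear quasi-periodic derivative wave equations and half-wave equations beyond the Brjuno condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear derivative wave and half-wave equations with a small forcing of frequency $\xi\bo$, where $\bo\in\R^n$ is prescribed and only the scalar $\xi$ varies. For most $\xi$ we reduce them to diagonal form, with all solutions bounded, whenever the small divisors of $\bo$ are of single exponential type; for example, $|k\cdot\bo|\geq c\,\me^{-|k|^U}$ with any $U$ suffices. Under a condition weaker than Brjuno's, strictly so for $n\geq3$, analytic equations reduce to constant coefficients. For $n=2$ and small divisors beyond double exponential size, a generic analytic potential $V(\omega t)$ gives the wave equation unbounded solutions for almost every amplitude and almost every $\xi$.
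\end{abstract}

\textbf{Keywords.} Reducibility, KAM, Liouvillean frequency, Brjuno condition.

\textbf{2020 Mathematics Subject Classification:} 37K55, 35L05, 35B35.

\section{Introduction and Main Result}

A linear quasi-periodic system is reducible if a quasi-periodic change of variables makes it autonomous. Since the work of Dinaburg and Sinai \cite{DS}, KAM theory has been the main way to construct such changes of variables. For linear PDEs it was applied by Bambusi and Graffi \cite{BG} to unbounded perturbations, by Eliasson and Kuksin \cite{EK09} in higher space dimension, and by Baldi, Berti and Montalto \cite{BBM} to quasi-linear problems. Derivative wave equations were treated by Berti, Biasco and Procesi \cite{BBP}, and Klein--Gordon equations with perturbations of maximal order by Berti, Feola, Procesi and Terracina \cite{BFPT}. The frequencies in these works are Diophantine.

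In finite dimension the Diophantine condition can be relaxed to the Brjuno--R\"ussmann condition \cite{Poschel,Russmann}. Lou \cite{Lou} carried this over to the derivative wave equation
\begin{equation}\label{eq1}
\partial_{tt}u-\partial_{xx}u+mu+\epsilon V(\omega t,x)D_mu=0,\qquad x\in[0,\pi],
\end{equation}
and, for $m=0$, to the half-wave equation
\begin{equation}\label{eq2}
\mi\partial_tu+D_mu+\epsilon V(\omega t,x)u=0,\qquad x\in[0,\pi].
\end{equation}
Here $D_m=\sqrt{-\partial_{xx}+m}$ with Dirichlet boundary conditions, $m\geq0$, and $u$ is real in \eqref{eq1}. The main theorem of \cite{Lou} gives reducibility for analytic $V$, small $\epsilon$, and $\omega$ in a subset of $[0,2\pi)^n$ of positive measure. Since almost every vector is Diophantine, a measure statement in $\R^n$ does not tell which other frequencies are allowed. We therefore prescribe the direction of the frequency, as was done for Diophantine directions in \cite{BB,BBM}:
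\[
\omega=\xi\bo,\qquad \xi\in[1,2].
\]
The vector $\bo\in\R^n$ is always rationally independent. With $|\cdot|$ the Euclidean norm, put
\[
\Psi(K)=\max\{|k\cdot\bo|^{-1}:\ k\in\Z^n,\ 0<|k|\leq K\}.
\]
The Brjuno condition reads $\sum_j2^{-j}\log^+\Psi(2^{j+1})<\infty$.

The known results for linear systems beyond this condition rest on continued fractions. For $SL(2,\R)$ systems with two frequencies, Avila, Fayad and Krikorian \cite{AFK} and Hou and You \cite{HY} obtained conjugacies to time-dependent rotations with no arithmetic assumption on the frequency. The closest works to ours are those of Xu, You and Zhou \cite{XYZ} on the forced Schr\"odinger equation and of Hou, Wang and Zhou \cite{HWZ} on $SL(2,\R)$ cocycles. They obtain smooth time-dependent diagonal normal forms for \emph{weak Liouvillean} vectors. For these, one pair of components satisfies $\Psi(K)\leq C\me^{K^U}$, and every divisor involving another component is Diophantine. The paper \cite{HWZ} also treats a special family of super-Liouvillean vectors with three frequencies, and reports a three-frequency counterexample of Avila and Jitomirskaya.

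In this paper the Diophantine part of the frequency is dispensed with: for every $n$ we assume only a bound on $\Psi$. To state the results we need two definitions. For large $t$ let
\[
F_0(t)=2t,\qquad F_{q+1}(t)=\exp F_q(\log t),
\]
so that $F_1(t)=t^2$, $F_2(t)=t^{\log t}$, and so on.

\begin{definition}[Single exponential type]\label{defSE}
The vector $\bo$ is of \emph{single exponential type} if there is $q\geq0$ such that $\Psi(K)\leq\exp F_q(K)$ for all large $K$.
\end{definition}

The case $q=2$ already includes every vector with $|k\cdot\bo|\geq c\,\me^{-|k|^U}$ for some $c,U>0$, hence all Brjuno and all weak Liouvillean vectors.

\begin{definition}[Directional Brjuno vector]\label{defDB}
The vector $\bo$ is a \emph{directional Brjuno vector} if for every $\rho>0$ there are $j_0$ and seminorms $\rho|\cdot|\geq\fn_{j_0}\geq\fn_{j_0+1}\geq\cdots$ on $\R^n$ such that
\begin{equation}\label{DB}
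|k\cdot\bo|^{-1}\leq\me^{\fn_j(k)-\fn_{j+1}(k)}\qquad\text{for }k\in\Z^n,\ 2^j<|k|\leq2^{j+1},\ j\geq j_0.
\end{equation}
\end{definition}

Such vectors satisfy $\log\Psi(K)=o(K)$. Every Brjuno vector is one of them: take $\fn_j(k)=|k|\sum_{i\geq j}2^{-i}\log^+\Psi(2^{i+1})$. The converse fails for every $n\geq3$ (Proposition \ref{example}). The idea of letting the loss of analyticity depend on the direction is due to Argentieri and Corsi \cite{AC}, who used it to linearize diffeomorphisms of the torus. We have not compared their condition with \eqref{DB}.

\medskip
\emph{Assumption 1.} The potential $V(\theta,x)=\sum_{k\in\Z^n,\,l\in\Z}V_{kl}\me^{\mi(k\cdot\theta+lx)}$ is real and even in $x$, and for some $r>0$, $0<\alpha\leq1$ and $a,p\geq0$,
\[
C_V:=\sum_{k,l}|V_{kl}|\,\me^{r|k|^\alpha}\me^{a|l|}(1+|l|)^{p+2}<\infty .
\]

Thus $V$ may be Gevrey of any order in $\theta$ and finitely differentiable in $x$. The potentials of \cite{Lou} satisfy this with $\alpha=1$. Let $\phi_j=\sqrt{2/\pi}\sin jx$, $\lambda_j=\sqrt{j^2+m}$, and
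\[
\mathcal H^{a,p}=\Big\{\zeta=\sum_{j\geq1}\zeta_j\phi_j:\ \|\zeta\|_{a,p}=\sum_{j\geq1}\me^{aj}j^p|\zeta_j|<\infty\Big\}.
\]
The unknown is $\zeta=D_mu-\mi u_t$ for \eqref{eq1}, and $\zeta=u$ for \eqref{eq2}.

\begin{theorem}\label{main}
Consider \eqref{eq1} or \eqref{eq2} with $\omega=\xi\bo$, under Assumption 1.

\emph{(i)} Let $\bo$ be of single exponential type. There are $\epsilon_0,C>0$ and, for $0<\epsilon<\epsilon_0$, a closed set $\cO_\epsilon\subset[1,2]$ with $\mes([1,2]\setminus\cO_\epsilon)\leq C\epsilon^{1/16}$ such that the following holds for $\xi\in\cO_\epsilon$. There is a $C^\infty$ family $\Phi(\theta)$, $\theta\in\T^n$, of real-linear symplectic automorphisms of $\mathcal H^{a,p}$, with $\|\Phi(\theta)^{\pm1}-I\|\leq C\sqrt\epsilon$, for which $\zeta=\Phi(\omega t)\sum_jy_j\phi_j$ transforms the equation into
\begin{equation}\label{normal}
\dot y_j=\mi\big(\Omega_j^\infty+g_j(\omega t)\big)y_j,\qquad j\geq1 .
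\end{equation}
The $\Omega_j^\infty$ are real, the $g_j\in C^\infty(\T^n,\R)$ have zero mean, and $|\Omega^\infty_j-\lambda_j|+\sup|g_j|\leq C\epsilon$. For \eqref{eq2}, $\Phi(\theta)$ is complex linear and unitary on $L^2$.

\emph{(ii)} If $\alpha=1$ and $\bo$ is a directional Brjuno vector, the same conclusion holds with $\Phi$ analytic and all $g_j=0$. That is, the equation reduces to constant coefficients.
\end{theorem}

Since \eqref{normal} conserves each $|y_j|$, we obtain stability.

\begin{corollary}
For $\xi\in\cO_\epsilon$, every solution with $\zeta(0)\in\mathcal H^{a,p}$ satisfies
\[
\sup_{t\in\R}\|\zeta(t)\|_{a,p}\leq(1+C\sqrt\epsilon)\|\zeta(0)\|_{a,p}.
\]
In case \emph{(ii)} it is almost periodic in time.
\end{corollary}

In contrast with \cite{AFK,HY}, an arithmetic condition is necessary here even for two frequencies. Let $\mathcal A_r$ be the Banach space of real functions $V(\theta)$ on $\T^2$ with zero mean and norm $\sum_k|\widehat V(k)|\me^{r|k|}<\infty$. Its elements satisfy Assumption 1.

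\begin{theorem}\label{unstable}
Let $n=2$, $r>0$, $m,a,p\geq0$, and suppose that
\[
\limsup_{K\to\infty}K^{-1}\log\log\Psi(K)=\infty .
\]
For every $V$ in a residual subset of $\mathcal A_r$ and almost every $(\epsilon,\xi)\in(0,1]\times[1,2]$, equation \eqref{eq1} has a solution with $\zeta(0)\in\mathcal H^{a,p}$ and $\sup_{t\in\R}\|\zeta(t)\|_{a,p}=\infty$.
\end{theorem}

\begin{remark}
Part (ii) contains the main theorem of \cite{Lou}. Indeed, for unit vectors $\bo$ with $\Psi(K)\leq C_0K^n$, all scales and constants in the proof can be chosen independently of $\bo$. Each step depends continuously on $\omega$, so the retained frequencies form a closed set. Integration in polar coordinates shows that it has positive measure in $[0,2\pi)^n$ if $C_0$ is large and $\epsilon$ is small.
\end{remark}

\begin{remark}
The functions $g_j$ cannot be dropped from (i). Suppose $|k\cdot\bo|\leq\me^{-r'|k|}$ for infinitely many $k$, where $r'>r$, and let $V=\sum|k||k\cdot\bo|\cos(k\cdot\theta)$, summed over those $k$. Then \eqref{eq2} has the solution $\exp(\mi\lambda_1t+\mi\epsilon\int_0^tV(\omega s)ds)\phi_1$. By Bohr's theorem \cite{JT}, the argument of an almost periodic function of modulus one is a linear function plus an almost periodic one. If this solution were almost periodic, the numbers $\widehat V(k)/(k\cdot\omega)$ would therefore be bounded. They are not, so the conclusion of (ii) fails for all $\epsilon>0$ and all $\xi$.
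\end{remark}

We do not settle the range between Definition \ref{defSE} and Theorem \ref{unstable}, nor whether (ii) holds for all vectors with $\log\Psi(K)=o(K)$.

The main difficulty in Theorem \ref{main} is that removing the diagonal Fourier modes up to order $K$ can shrink the strip of analyticity to a negative power of $\Psi(K)$. Our main observation is that any $n+1$ integer vectors satisfy a linear relation with controlled coefficients, and that this forces $\log\Psi(K)$ to be much smaller than $K$ at sufficiently frequent scales (Lemma \ref{ladder}). The iteration runs along these scales. The device of conjugating by large rotations on a narrow strip and undoing them afterwards comes from \cite{AFK,KWYZ,XYZ}. To handle the linear growth of $\lambda_j$ we use, as in \cite{BBP,Lou}, a version of the T\"oplitz--Lipschitz property of Eliasson and Kuksin \cite{EK10}.

Theorem \ref{main} is deduced in Section \ref{app} from the abstract Theorem \ref{red}. Theorem \ref{unstable} is proved in the same section.

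\section{Functional setting}

Let $\ell^{a,p}$ be the space of sequences $z=(z_j)_{j\geq1}$, $z_j=(z_j^+,z_j^-)\in\mathbb C^2$, with
\[
\|z\|_{a,p}=\sum_j\me^{aj}j^p(|z_j^+|+|z_j^-|)<\infty .
\]
Through $z_j=(\zeta_j,\bar\zeta_j)$ we identify $\mathcal H^{a,p}$ with the real subspace $z^-=\overline{z^+}$. Its symplectic form is $\operatorname{Im}\sum_j\zeta_j\overline{\zeta_j'}$.

Let $\cO\subset[1,2]$ be closed. For a function $f$ from $\cO$ to a Banach algebra, put
\[
|f|_\cO=\sup_{\cO}|f|+\Lip f .
\]
A \emph{weight} is an even subadditive function $w:\Z^n\to[0,\infty)$ with $w(0)=0$. Seminorms, $\sigma|k|^\alpha$ and $q\log(1+|k|)$ are weights. For $f(\theta;\xi)=\sum_k\widehat f(k;\xi)\me^{\mi k\cdot\theta}$ let
\[
\|f\|_{w,\cO}=\sum_k|\widehat f(k)|_\cO\,\me^{w(k)} .
\]
Both norms are complete and submultiplicative. We omit $\cO$ when it is clear, and write $\partial_\omega=\xi\bo\cdot\partial_\theta$ and $\langle l\rangle=1+|l|$. A trigonometric polynomial has degree at most $K$ if it contains only modes $|k|\leq K$.

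\section{T\"oplitz--Lipschitz Matrices}

\subsection{Definitions}

Consider matrices $A=(A_{ij})_{i,j\geq1}$ of $2\times2$ blocks $A_{ij}=(A_{ij}^{ss'})_{s,s'=\pm}$. The norm $|A_{ij}|$ is the largest column sum of absolute values. We set $A_{ij}=0$ if $i=0$ or $j=0$, and
\[
(\nabla A)_{ij}=A_{ij}-A_{i-1,j-1},\qquad [A]_l=\sup_{i-j=l}|A_{ij}|,\qquad [A]'_l=\sup_{i-j=l}i\,|(\nabla A)_{ij}| .
\]

\begin{definition}
$\fM$ is the Banach space of matrices with
\[
|A|:=\sum_{l\in\Z}\me^{a|l|}\langle l\rangle^p\big(\langle l\rangle[A]_l+[A]'_l\big)<\infty .
\]
\end{definition}

No limits along the diagonals are required, and products lose no off-diagonal decay.

\begin{proposition}
For $A,B\in\fM$ we have $|AB|\leq|A||B|$. Moreover, $A$ acts on $\ell^{a,p}$ and on $\ell^{a,p+1}$ with norm at most $|A|$.
\end{proposition}

\begin{proof}
We have
\[
(\nabla(AB))_{ij}=\sum_{h\geq1}\big(A_{ih}(\nabla B)_{hj}+(\nabla A)_{ih}B_{h-1,j-1}\big).
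\]
Since $i\leq\langle i-h\rangle h$, it follows that
\[
[AB]_l\leq\sum_{l'}[A]_{l'}[B]_{l-l'},\qquad
[AB]'_l\leq\sum_{l'}\big(\langle l'\rangle[A]_{l'}[B]'_{l-l'}+[A]'_{l'}[B]_{l-l'}\big).
\]
Now sum over $l$, using the submultiplicativity of $\me^{a|l|}$ and $\langle l\rangle$. The operator bounds follow from $\me^{ai}\leq\me^{a|i-j|}\me^{aj}$ and $i\leq\langle i-j\rangle j$.
\end{proof}

Let $J=\diag(1,-1)$, acting in every block. We call $A$ \emph{Hamiltonian} if
\begin{equation}\label{ham}
A^{ss'}_{ij}=-ss'\,\overline{A^{s's}_{ji}},\qquad A^{ss'}_{ij}=\overline{A^{-s,-s'}_{ij}} .
\end{equation}
The first identity says that $A^*J+JA=0$. These matrices form a closed real Lie algebra, and their exponentials preserve the real subspace and its symplectic form. A function $A(\theta;\xi)$ is Hamiltonian if its values for real $\theta$ are.

We call $A$ \emph{diagonal} if only the entries $A_{jj}^{ss}$ can be nonzero. The diagonal Hamiltonian matrices are $\mathsf D[\mu]=\diag(\mi\mu_jJ)$ with $\mu_j\in\R$. Putting $\mu_0=0$, we have
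\begin{equation}\label{diagnorm}
|\mathsf D[\mu]|=\sup_j|\mu_j|+\sup_jj|\mu_j-\mu_{j-1}| .
\end{equation}

\subsection{Flow of linear Hamiltonian system}

Let $N=\mathsf D[\Omega]$ with $\Omega_j-j$ bounded. It generates a group of isometries of $\ell^{a,p}$ and has domain $\ell^{a,p+1}$. For continuous $P:\T^n\to\fM$, the equation $\dot z=(N+P(\omega t))z$ is therefore well posed in both spaces. An invertible $C^1$ function $\Phi:\T^n\to\fM$ \emph{conjugates} $N+P$ to $N+P'$ if
\begin{equation}\label{conj}
\partial_\omega\Phi=(N+P)\Phi-\Phi(N+P')\quad\text{as operators }\ell^{a,p+1}\to\ell^{a,p}.
\end{equation}
Then $z=\Phi(\omega t)z'$ maps solutions of the second system onto solutions of the first. This holds first in $\ell^{a,p+1}$ and then, by density, in $\ell^{a,p}$.

The operator $\cL=\partial_\omega-[N,\cdot\,]$ obeys the Leibniz rule. If $Y$ is a trigonometric polynomial and $\cL Y$ takes values in $\fM$, the exponential series gives $\cL\me^Y=\int_0^1\me^{(1-\tau)Y}(\cL Y)\me^{\tau Y}d\tau$. Hence $\me^Y$ conjugates $N+P$ to
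\begin{equation}\label{lie}
N+\me^{-\ad Y}P-\int_0^1\me^{-\tau\ad Y}\cL Y\,d\tau .
\end{equation}

Large diagonal flows have polynomial size on a narrow strip.

\begin{lemma}\label{gauge}
Let $B\geq1$, and let $H$ be a diagonal Hamiltonian trigonometric polynomial of degree at most $B$ with $\|H\|_{0,\cO}\leq B$. For every weight $w(k)\leq|k|/(2B^2)$,
\[
\|\me^{\pm H}\|_{w,\cO}\leq C(n)B^{2n+2}.
\]
\end{lemma}

\begin{proof}
For real $\mu_j$, the matrix $\exp\mathsf D[\mu]$ has diagonal entries of modulus one, and $|\me^{\mi\mu_j}-\me^{\mi\mu_{j-1}}|\leq|\mu_j-\mu_{j-1}|$. Thus $|\mathsf D[\mu]|\leq B$ implies $|\exp\mathsf D[\mu]|\leq2B$. For commuting matrices, $\me^A-\me^{A'}=(A-A')\int_0^1\me^{\tau A+(1-\tau)A'}d\tau$. Therefore $|\me^{\pm H(\theta)}|_\cO\leq4B^2$ for real $\theta$.

For $y\in\R^n$ with $|y|\leq B^{-2}$,
\[
|H(\theta+\mi y)-H(\theta)|_\cO\leq B(\me^{B|y|}-1)\leq2 .
\]
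All values of $H$ commute, so $|\me^{\pm H(\theta+\mi y)}|_\cO\leq4\me^2B^2$. Shifting the contour bounds the $k$-th Fourier coefficient by $4\me^2B^2\me^{-|k|/B^2}$. Summation over $k$ finishes the proof.
\end{proof}

\section{A Reducibility Theorem beyond the Brjuno Condition}

Consider on $\ell^{a,p}$ the system
\begin{equation}\label{sys}
\dot z=\big(N+P(\omega t;\xi)\big)z,\qquad N=\mathsf D[\lambda],\quad\omega=\xi\bo,\quad\xi\in[1,2].
\end{equation}
Fix $r>0$ and $0<\alpha\leq1$. We use the following assumptions.

\begin{description}
\item[(A1) Asymptotics of normal frequencies.] The $\lambda_j$ do not depend on $\xi$, and for some $c_0>0$, $A_0\geq0$,
\[
\lambda_1\geq c_0,\qquad\lambda_{j+1}-\lambda_j\geq c_0,\qquad|\lambda_j-j|\leq A_0/j .
\]
\item[(A2) Non-resonance condition.] With $b=\alpha/5$, there are $2\leq K_0<K_1<\cdots$ such that
\begin{equation}\label{scales}
K_\nu+\Psi(K_\nu)\leq K_{\nu+1}^b,\qquad K_{\nu+1}\leq\exp(K_\nu^b).
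\end{equation}
\item[(A2$'$) Directional Brjuno condition.] $\alpha=1$ and $\bo$ satisfies Definition \ref{defDB}.
\item[(A3) Regularity and T\"oplitz--Lipschitz property.] $P$ is Hamiltonian with values in $\fM$, and $\|P\|_{r|\cdot|^\alpha,[1,2]}\leq\varepsilon$.
\end{description}

\begin{theorem}\label{red}
Assume \emph{(A1)}, \emph{(A2)} and \emph{(A3)}. There are $c,C>0$, depending only on $\bo,c_0,A_0,r,\alpha$, such that for $0<\gamma\leq1$ and $\varepsilon\leq c\gamma^4$ there exist
\begin{description}
\item[(i)] a closed set $\cO_\gamma\subset[1,2]$ with $\mes([1,2]\setminus\cO_\gamma)\leq C\sqrt\gamma$;
\item[(ii)] a function $\Phi:\T^n\times\cO_\gamma\to\fM$, which is a convergent product of exponentials of Hamiltonian functions;
\item[(iii)] a diagonal Hamiltonian function $Z^\infty$ such that $\Phi$ conjugates $N+P$ to $N+Z^\infty$.
\end{description}
For each weight $w=q\log(1+|k|)$, $q\geq0$,
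\begin{equation}\label{final}
\|\Phi^{\pm1}-I\|_{w,\cO_\gamma}\leq C_w\,\varepsilon\gamma^{-4},\qquad\|Z^\infty\|_{w,\cO_\gamma}\leq C_w\,\varepsilon .
\end{equation}
If $P$ commutes with $J$, so does $\Phi$. With \emph{(A2$'$)} in place of \emph{(A2)}, all this holds with $Z^\infty$ independent of $\theta$ and with $w=r|k|/4$ in \eqref{final}.
\end{theorem}

\section{Applications to some linear Hamiltonian PDEs}\label{app}

We first deduce Theorem \ref{main} from Theorem \ref{red}.

\subsection{The derivative wave equations}

For $\zeta=D_mu-\mi u_t$, equation \eqref{eq1} becomes
\[
\dot\zeta=\mi D_m\zeta+\frac{\mi\epsilon}2V(\omega t,x)(\zeta+\bar\zeta).
\]
Write $V=\sum_lV_l(\theta)\me^{\mi lx}$, where $V_l=V_{-l}$ is real. In the basis $(\phi_j)$, multiplication by $V$ has the real symmetric matrix $\mathsf V_{ij}=V_{i-j}-V_{i+j}$. We obtain \eqref{sys} with
\begin{equation}\label{E}
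P_{ij}=\epsilon\mathsf V_{ij}E,\qquad E=\frac\mi2\begin{pmatrix}1&1\\-1&-1\end{pmatrix},
\end{equation}
and $P$ satisfies \eqref{ham}.

\emph{Verifying} (A1). Take $c_0=(1+m)^{-1/2}$ and $A_0=m/2$.

\emph{Verifying} (A2) \emph{or} (A2$'$). In case (i), (A2) is Lemma \ref{ladder}. In case (ii), (A2$'$) is assumed.

\emph{Verifying} (A3). The expression $V_{i-j}-V_{i+j}$ vanishes when $i=0$ or $j=0$. Hence $(\nabla\mathsf V)_{ij}=V_{i+j-2}-V_{i+j}$ for all $i,j\geq1$. A given coefficient $V_h$, $h\geq0$, occurs in $\mathsf V$ and $\nabla\mathsf V$ only on the $2h+1$ diagonals $|i-j|\leq h$, and in $\nabla\mathsf V$ only for $i\leq h+1$. Its contribution to the norm of $\fM$ is thus at most $C\me^{ah}\langle h\rangle^{p+2}|V_h|$. Applying this to each Fourier mode in $\theta$ gives (A3) with $\varepsilon=CC_V\epsilon$.

For small $\epsilon$, Theorem \ref{red} applies with $\gamma=\epsilon^{1/8}$. Restrict $\Phi$ to the real subspace and write $N+Z^\infty=\mathsf D[\Omega^\infty+g]$, where $g$ has zero mean. This proves Theorem \ref{main} for \eqref{eq1}.

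\subsection{The half-wave equations}

Equation \eqref{eq2} and its complex conjugate form the system \eqref{sys} with $P_{ij}=\mi\epsilon\mathsf V_{ij}J$. The same verification applies. Now $\Phi$ commutes with $J$ and satisfies $\Phi^*J\Phi=J$. It therefore acts on $\zeta$ as a complex linear unitary map. This completes the proof of Theorem \ref{main}.

\subsection{Unbounded solutions}

Let $\bo$ be as in Theorem \ref{unstable}. For $V\in\mathcal A_r$, equation \eqref{eq1} splits into the systems
\begin{equation}\label{block}
\dot z_j=\big(\mi\lambda_jJ+\epsilon V(\theta+\omega t)E\big)z_j,\qquad j\geq1,
\end{equation}
taken at $\theta=0$. Let $\cU_j(t,\theta)\in SU(1,1)$ be the fundamental matrix of \eqref{block}. In this subsection $\|\cdot\|$ is the Euclidean operator norm. Set
\[
S(V,\epsilon,\xi)=\sup_{j,t,\theta}\|\cU_j(t,\theta)\|.
\]

\begin{lemma}\label{dense}
Let $V_0\in\mathcal A_r$ be a trigonometric polynomial and let $\Lambda\geq2$. There are $V\in\mathcal A_r$ arbitrarily close to $V_0$ such that
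\begin{equation}\label{baire}
\mes\{(\epsilon,\xi)\in(0,1]\times[1,2]:\ S(V,\epsilon,\xi)>\Lambda\}>1-2/\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
We add to $V_0$ a slow mode, which moves one of the systems \eqref{block} through a resonance, and a narrow pulse, which makes that resonance unstable. We consider only $\epsilon\in[1/\Lambda,1]$. Implicit constants depend only on $V_0,\Lambda,\bo,m,r$.

\emph{Step 1: periodic approximation.} A vector realizing $\Psi(K)$ is primitive. So there are primitive $k_0\in\Z^2$, with $q=|k_0|$ arbitrarily large, such that
\[
\delta:=|k_0\cdot\bo|\leq\exp(-\me^{40rq}).
\]
Below, $o(1)$ refers to $q\to\infty$. Complete $k_0$ to a basis $k_0,k_1$ of $\Z^2$ with $|k_1|\leq q$. Let $\omega_*$ be the orthogonal projection of $\omega$ on $k_0^\perp$, so that $|\omega-\omega_*|\leq2\delta$. After a choice of the sign of $k_1$ we have $k_1\cdot\omega_*=2\pi/T$, where $T=2\pi q/|\omega_*|\asymp q$.

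Put $Q=\lceil\me^{2rq}\rceil$, $L=Q^{18}$ and $\eta_0=\exp(-Q^{19})$. Let $W(\psi)$ be the multiple of $\sin^{2L}(\psi/2)$ with mean one. It is a nonnegative trigonometric polynomial of degree $L$ with Fourier coefficients of modulus at most one, and
\begin{equation}\label{pulse}
\int_0^{2\pi}|\psi-\pi|W(\psi)\,d\psi=O(L^{-1/2})=O(Q^{-9}).
\end{equation}
For $0\leq\eta\leq\eta_0$ define
\[
V^\eta(\theta)=V_0(\theta)+Q^{-1}\sin(k_0\cdot\theta)+\eta\big(W(k_1\cdot\theta)-1\big).
\]
Its distance from $V_0$ in $\mathcal A_r$ is at most $\me^{-rq}+2L\eta_0\me^{rqL}=o(1)$. In particular its $C^2$ norm is $O(1)$.

For $|\varphi|\leq1$ define $\theta_\varphi\in\R^2$ by $k_0\cdot\theta_\varphi=\varphi$ and $k_1\cdot\theta_\varphi=0$. The function $v(t)=\epsilon V^\eta(\theta_\varphi+\omega_*t)$ has period $T$. Once $q$ exceeds the degree of $V_0$,
\begin{equation}\label{vprop}
\int_0^Tv\,dt=\epsilon TQ^{-1}\sin\varphi,\qquad\|v\|_{C^1}=O(1),\qquad\|\partial_\varphi v\|_{C^1}=O(q).
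\end{equation}
By Dirichlet's theorem there is $1\leq h\leq Q^3$ such that $hQ^3T$ is within $2\pi Q^{-3}$ of $2\pi\Z$. Take the least such $h$, a Borel function of $\xi$, and set $j=hQ^3$. Then
\begin{equation}\label{dirichlet}
Q^3\leq j\leq Q^6,\qquad\lambda_jT\in2\pi\Z+O(qQ^{-3}).
\end{equation}

\emph{Step 2: the monodromy.} Let $\cU(t)$ be the fundamental matrix of $\dot z=(\mi\lambda_jJ+v(t)E)z$, and let $M(\varphi,\eta)=\cU(T)$. Put
\[
\chi(t)=\lambda_jt+\frac12\int_0^tv,\qquad E_0(t)=\begin{pmatrix}0&\me^{-2\mi\chi(t)}\\-\me^{2\mi\chi(t)}&0\end{pmatrix}.
\]
Since $\dot\chi\geq Q^3/2$ and $\ddot\chi=O(1)$, integration by parts gives
\begin{equation}\label{osc}
\int_0^tfE_0=O(qQ^{-3}\|f\|_{C^1}),\qquad0\leq t\leq T.
\end{equation}
The matrix $\mathcal V=\me^{-\mi\chi J}\cU$ solves $\dot{\mathcal V}=\frac\mi2vE_0\mathcal V$. With $\mathcal I(t)=\frac\mi2\int_0^tvE_0$ we get $\mathcal V=I+\mathcal I\mathcal V-\int_0^t\mathcal I\dot{\mathcal V}$. Hence $\sup\|\mathcal V-I\|\leq Cq^2Q^{-3}\sup\|\mathcal V\|$ on $[0,T]$, and so $\cU=\me^{\mi\chi J}+O(q^2Q^{-3})$ there. By \eqref{vprop} and \eqref{dirichlet},
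\begin{equation}\label{mono}
M=\exp\Big(\frac\mi2\epsilon TQ^{-1}\sin\varphi\,J\Big)+O(q^2Q^{-3})=I+o(1).
\end{equation}

For $\partial=\partial_\varphi$ or $\partial_\eta$, variation of constants gives
\[
M^{-1}\partial M=\int_0^T(\partial v)\,\cU^{-1}E\,\cU\,dt=\frac\mi2\int_0^T(\partial v)(J+E_0)\,dt+O\big(q^2Q^{-3}\|\partial v\|_{L^1(0,T)}\big).
\]
From \eqref{vprop} and \eqref{osc} we obtain
\[
\partial_\varphi M=\frac\mi2\epsilon TQ^{-1}\big(\cos\varphi\,J+o(1)\big).
\]
Next, $\partial_\eta v=\epsilon(W(2\pi t/T)-1)$ has zero mean and $L^1$ norm at most $2T$. By \eqref{pulse}, \eqref{osc} and $\dot\chi=O(Q^6)$, we have $\int_0^T(\partial_\eta v)E_0=\epsilon T(E_0(T/2)+o(1))$. The matrix $E_0(T/2)$ differs by $O(q\eta_0)$ from its value $E_\varphi$ at $\eta=0$. Therefore
\[
\partial_\eta M=\frac\mi2\epsilon T\big(E_\varphi+o(1)\big).
\]
Varying first $\eta$ and then $\varphi$, we see that $M(\varphi',\eta')-M(\varphi,\eta)$ equals
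\[
\frac\mi2\epsilon T\Big((\eta'-\eta)E_\varphi+\frac{\sin\varphi'-\sin\varphi}{Q}J+o(1)\Big(|\eta'-\eta|+\frac{|\varphi'-\varphi|}{Q}\Big)\Big).
\]
Here $J$ is diagonal, $E_\varphi$ is off-diagonal with entries of modulus one, $|\sin\varphi'-\sin\varphi|\geq|\varphi'-\varphi|/2$, and $\epsilon T\to\infty$. For large $q$ we conclude that
\begin{equation}\label{transversal}
\|M(\varphi',\eta')-M(\varphi,\eta)\|\geq|\eta'-\eta| .
\end{equation}

\emph{Step 3: growth.} Call $(\epsilon,\xi,\eta)$ exceptional if $\|M(\varphi,\eta)-I\|\leq\eta_0^2$ for some $|\varphi|\leq1$. For fixed $(\epsilon,\xi)$, the exceptional $\eta$ lie in an interval of length $2\eta_0^2$, by \eqref{transversal}. By Fubini's theorem we can fix $\eta\in[0,\eta_0]$ for which the exceptional pairs $(\epsilon,\xi)$ have measure at most $2\eta_0<1/\Lambda$. Take $V=V^\eta$ and any other pair.

By \eqref{mono}, $\operatorname{Im}M^{++}$ vanishes at some $\varphi\in[-1,1]$. At that point $M\in SU(1,1)$ is Hermitian and close to $I$, with eigenvalues $\|M\|^{\pm1}$. Thus $\|M\|=1+\|M-I\|>1+\eta_0^2$. Let $l$ be the least positive integer with $\|M^l\|=\|M\|^l>\Lambda+1$. Then $l=O(\eta_0^{-2})$, and $\cU^{\pm1}=O(1)$ on $[0,lT]$.

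Since $\epsilon V(\theta_\varphi+\omega t)-v(t)=O(\delta t)$, Gronwall's inequality for $\cU^{-1}\cU_j$ gives
\[
\cU_j(lT,\theta_\varphi)=M^l+O(\delta l^2T^2)=M^l+o(1),
\]
because $\delta q^2\eta_0^{-4}\leq q^2\exp(4Q^{19}-\me^{40rq})\to0$. Hence $S(V,\epsilon,\xi)>\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
The function $S$ is lower semicontinuous, so by Fatou's lemma \eqref{baire} defines an open subset of $\mathcal A_r$. This set is dense by Lemma \ref{dense}. If $V$ belongs to it for every integer $\Lambda\geq2$, then $S(V,\epsilon,\xi)=\infty$ almost everywhere.

Fix such $(V,\epsilon,\xi)$ and suppose that all solutions in $\mathcal H^{a,p}$ are bounded. The uniform boundedness principle gives $\sup_{j,t}\|\cU_j(t,0)\|=C<\infty$. We have $\cU_j(t,\omega t')=\cU_j(t+t',0)\cU_j(t',0)^{-1}$, and inversion preserves the norm in $SU(1,1)$. The orbit $\omega\R$ is dense in $\T^2$, so $S\leq C^2$. This is a contradiction.
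\end{proof}

\section{Proof of the reducibility Theorem \ref{red}}

\subsection{Basic strategy}

Each step consists of two conjugations. The first is close to the identity and removes all off-diagonal terms of order $|k|\leq K$. Its divisors contain a nonzero combination of normal frequencies, so they are controlled by the choice of $\xi$, whatever $\bo$ is. The second removes the diagonal terms of order $0<|k|\leq K$, and only this one involves $\Psi$. What remains is a constant diagonal correction and a conjugate of the modes $|k|>K$.

In the following subsections $N'=\mathsf D[\Omega(\xi)]$ is defined on a closed set $\cO$ and satisfies $|N'-N|_\cO\leq c_0/32$. By (A1) and \eqref{diagnorm},
\begin{equation}\label{Omega}
\begin{gathered}
|\Omega_j-j|_\cO\leq C,\qquad|\Omega_j-\Omega_{j-1}-1|_\cO\leq C/j\quad(j\geq2),\\
\Lip\Omega_j\leq c_0/32,\qquad|s\Omega_i-s'\Omega_j|\geq c_0/2\quad\text{if }(i,s)\neq(j,s').
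\end{gathered}
\end{equation}

\subsection{Solving the Homological equation}

The operator $\cL=\partial_\omega-[N',\cdot\,]$ multiplies $\widehat Y(k)^{ss'}_{ij}$ by $\mi d^{ss'}_{kij}$, where
\[
d^{ss'}_{kij}=\xi k\cdot\bo-s\Omega_i+s'\Omega_j .
\]
For $0<\gamma\leq1\leq K$, consider the condition
\begin{equation}\label{mel}
|d^{ss'}_{kij}(\xi)|\geq\gamma\qquad\text{for }|k|\leq K,\ (i,s)\neq(j,s').
\end{equation}
Let $\Pi$ keep the entries with the indices listed in \eqref{mel} and set the others to zero. Whether an entry is kept depends on $i,j$ only through $i-j$. Hence $\Pi$ and $1-\Pi$ have norm at most one.

\begin{proposition}\label{homological}
Suppose \eqref{mel} holds on $\cO$. For $X=\Pi X$, the equation $\cL Y=X$ has a unique solution $Y=\Pi Y$, and for every weight $w$,
\[
\|Y\|_{w,\cO}\leq\Gamma\|X\|_{w,\cO},\qquad\Gamma:=C_1K^3\gamma^{-4},
\]
where $C_1$ depends only on $\bo,c_0,A_0$. Both $\Pi$ and $X\mapsto Y$ preserve Hamiltonian functions and commutation with $J$.
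\end{proposition}

\begin{proof}
Fix $k,s,s'$. Write $d_{ij}=d^{ss'}_{kij}$, and let $f_{ij}=1/d_{ij}$ on the kept entries and $f_{ij}=0$ on the others. As $\Lip d_{ij}\leq CK$, we have $|f_{ij}|_\cO\leq CK\gamma^{-2}$. For $i,j\geq2$,
\[
f_{ij}-f_{i-1,j-1}=f_{ij}f_{i-1,j-1}(d_{i-1,j-1}-d_{ij}).
\]
If $s=s'$, then \eqref{Omega} bounds the last factor in $|\cdot|_\cO$ by $C(1/i+1/j)\leq C'\langle i-j\rangle/i$. If $s\neq s'$, that factor is bounded by $C$. In this case $|d_{ij}|\geq i/2$ once $i$ exceeds a large multiple of $K$, so that $i|f_{ij}|_\cO\leq CK^2\gamma^{-2}$ for all $i$. In both cases, with $\Theta=CK^3\gamma^{-4}$,
\[
|f_{ij}|_\cO\leq\Theta,\qquad i|f_{ij}-f_{i-1,j-1}|_\cO\leq\Theta\langle i-j\rangle\quad(i,j\geq2).
\]
The entrywise product $fA$ satisfies
\[
(\nabla(fA))_{ij}=f_{ij}(\nabla A)_{ij}+(f_{ij}-f_{i-1,j-1})A_{i-1,j-1},
\]
where the last term is absent if $i=1$ or $j=1$. Therefore $|fA|\leq2\Theta|A|$. The same bound holds when $f$ is replaced by a difference quotient in $\xi$. Summing over $k$ gives the estimate.

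In Fourier variables, \eqref{ham} relates the index $(k,i,j,s,s')$ to $(-k,j,i,s',s)$ and to $(-k,i,j,-s,-s')$. Both substitutions preserve the set of kept indices and change $\mi d$ into its complex conjugate. Commutation with $J$ means that the entries with $s\neq s'$ vanish. The last assertion follows.
\end{proof}

The next proposition adapts to $\fM$ the elimination of non-resonant terms of Hou and You \cite{HY}. The weight does not change.

\begin{proposition}\label{elim}
Suppose \eqref{mel} holds on $\cO$. Let $P'$ be Hamiltonian with $\|P'\|_w\leq\varepsilon'$ and $\Gamma\varepsilon'\leq1/100$. There are Hamiltonian $Y,\widehat N,Z,R$ such that $\me^Y$ conjugates $N'+P'$ to $N'+\widehat N+Z+R$, and
\[
\|Y\|_w\leq2\Gamma\varepsilon',\qquad\|\widehat N\|_w+\|Z\|_w+\|R\|_w\leq2\varepsilon' .
\]
Here $\widehat N$ is diagonal and independent of $\theta$, $Z$ is diagonal with modes $0<|k|\leq K$, and $R$ has only modes $|k|>K$.
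\end{proposition}

\begin{proof}
On the set of Hamiltonian $X=\Pi X$ with $\|X\|_w\leq2\varepsilon'$, put $Y=\cL^{-1}X$ and
\[
\mathcal G(X)=\me^{-\ad Y}P'-\int_0^1(\me^{-\tau\ad Y}-1)X\,d\tau .
\]
This is Hamiltonian. The operator $\ad Y$ has norm at most $4\Gamma\varepsilon'\leq0.04$, so
\begin{gather*}
\|\mathcal G(X)\|_w\leq\me^{0.04}\varepsilon'+2(\me^{0.04}-1)\varepsilon'\leq2\varepsilon',\\
\|\mathcal G(X)-\mathcal G(X')\|_w\leq\big(6\me^{0.04}\Gamma\varepsilon'+\me^{0.04}-1\big)\|X-X'\|_w\leq\tfrac12\|X-X'\|_w .
\end{gather*}
Thus $\Pi\mathcal G$ has a fixed point $X$. By \eqref{lie}, the new perturbation is $\mathcal G(X)-X=(1-\Pi)\mathcal G(X)$. Split it into the modes $k=0$, $0<|k|\leq K$ and $|k|>K$.
\end{proof}

With $Z$ as above, define the diagonal Hamiltonian function
\begin{equation}\label{H}
H=\sum_{0<|k|\leq K}\frac{\widehat Z(k)}{\mi\xi k\cdot\bo}\,\me^{\mi k\cdot\theta},\qquad\text{so that}\qquad|\widehat H(k)|_\cO\leq\frac{2|\widehat Z(k)|_\cO}{|k\cdot\bo|}.
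\end{equation}
Diagonal matrices commute and $\partial_\omega\me^H=Z\me^H$. Hence $\me^Y\me^H$ conjugates $N'+P'$ to
\begin{equation}\label{step}
N'+\widehat N+\me^{-H}R\,\me^{H}.
\end{equation}

\subsection{KAM iteration and convergence}

We choose truncation orders $K_\nu$, weights $w_\nu$ and numbers $\eta_\nu\leq1$, with $\eta_0=1$, as follows.

$\bullet$ \emph{Under} (A2). Take the sequence in \eqref{scales}. It satisfies $K_{\nu+1}\geq K_\nu^5$, so after deleting its first terms we may suppose that $K_0$ is large. Put
\[
\sigma_\nu=\tfrac12K_\nu^{-2b},\qquad w_\nu(k)=\sigma_\nu|k|^\alpha,\qquad\eta_{\nu+1}=\exp(-K_\nu^{2b}).
\]

$\bullet$ \emph{Under} (A2$'$). Take the seminorms of Definition \ref{defDB} for $\rho=r/4$. Let $h_0\geq j_0$ be a large integer, such that in particular $\Psi(K)\leq\me^{rK}$ for $K\geq2^{h_0}$. Put
\begin{gather*}
h_\nu=2^\nu h_0,\qquad L_\nu=2^{h_\nu},\qquad K_\nu=L_{\nu+2}=L_\nu^4,\qquad\eta_{\nu+1}=\me^{-2rL_{\nu+1}},\\
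w_\nu(k)=\frac r4(1+2^{-\nu})|k|+\fn_{h_\nu}(k)+\fn_{h_{\nu+1}}(k).
\end{gather*}

In both cases $w_0\leq r|\cdot|^\alpha$, and
\begin{equation}\label{summable}
\sum_\nu K_\nu^{-1}<\infty,\qquad\sum_\nu K_\nu^q\eta_\nu<\infty\quad\text{for every }q .
\end{equation}
Under (A2) the last assertion follows from $K_{\nu+1}\leq\exp(K_\nu^b)$. Set
\[
\varepsilon_\nu=\varepsilon\eta_\nu,\qquad\gamma_\nu=\gamma K_\nu^{-2n-6},\qquad\Gamma_\nu=C_1K_\nu^3\gamma_\nu^{-4}.
\]
The constant $c$ is chosen after $K_0$. If it is small, $\varepsilon\leq c\gamma^4$ implies
\begin{equation}\label{small}
\Gamma_\nu\varepsilon_\nu\leq1/100\quad\text{for all }\nu,\qquad\sum_\nu\varepsilon_\nu\leq\min\{c_0/64,\,1/4\}.
\end{equation}
We start with $N_0=N$, $P_0=P$ and $\cO_0=[1,2]$.

\begin{lemma}[Iterative Lemma]
The following construction can be carried out for all $\nu\geq0$. Let $\cO_{\nu+1}$ be the closed subset of $\cO_\nu$ on which \eqref{mel} holds for $N_\nu,K_\nu,\gamma_\nu$. On it, apply Proposition \ref{elim} and \eqref{H} to $N_\nu+P_\nu$ with weight $w_\nu$, obtaining $Y_\nu,\widehat N_\nu,Z_\nu,R_\nu,H_\nu$. Put
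\[
N_{\nu+1}=N_\nu+\widehat N_\nu,\qquad P_{\nu+1}=\me^{-H_\nu}R_\nu\me^{H_\nu}.
\]
Then each $P_\nu$ is Hamiltonian, and
\begin{equation}\label{induction}
|N_\nu-N|_{\cO_\nu}\leq2\sum_{\mu<\nu}\varepsilon_\mu,\qquad\|P_\nu\|_{w_\nu,\cO_\nu}\leq\varepsilon_\nu .
\end{equation}
\end{lemma}

\begin{proof}
Suppose this holds up to $\nu$. By \eqref{small}, Proposition \ref{elim} applies. It gives the bound for $N_{\nu+1}$, and $P_{\nu+1}=\me^{-\ad H_\nu}R_\nu$ is Hamiltonian. It remains to estimate $P_{\nu+1}$.

$\bullet$ \emph{Under} (A2). By \eqref{H}, \eqref{small} and \eqref{scales},
\[
\sum_{\mu\leq\nu}\|H_\mu\|_0\leq4\Psi(K_\nu)\sum_{\mu\leq\nu}\varepsilon_\mu\leq K_{\nu+1}^b .
\]
These polynomials also have degree at most $K_{\nu+1}^b$. Let $G_{\nu+1}=\exp(H_0+\dots+H_\nu)$. Since $|k|^\alpha\leq|k|$ on $\Z^n$, Lemma \ref{gauge} with $B=K_{\nu+1}^b$ gives
\begin{equation}\label{G}
\|\me^{\pm H_\nu}\|_{w_{\nu+1}}+\|G_{\nu+1}^{\pm1}\|_{w_{\nu+1}}\leq C(n)K_{\nu+1}^{n+1}.
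\end{equation}
For large $K_0$ we have $\sigma_{\nu+1}\leq\sigma_\nu/2$. As $\alpha=5b$, this yields $w_\nu(k)-w_{\nu+1}(k)\geq K_\nu^{3b}/4$ for $|k|>K_\nu$. Therefore, again for large $K_0$,
\[
\|P_{\nu+1}\|_{w_{\nu+1}}\leq C(n)\,\varepsilon\exp\Big((2n+2)K_\nu^b-\tfrac14K_\nu^{3b}\Big)\leq\varepsilon_{\nu+1}.
\]

$\bullet$ \emph{Under} (A2$'$). Here
\[
w_\nu(k)-w_{\nu+1}(k)=r2^{-\nu-3}|k|+\fn_{h_\nu}(k)-\fn_{h_{\nu+2}}(k).
\]
For $L_\nu<|k|\leq K_\nu$, condition \eqref{DB} and the monotonicity of the seminorms give $|k\cdot\bo|^{-1}\leq\me^{w_\nu(k)-w_{\nu+1}(k)}$. For $0<|k|\leq L_\nu$ we have $|k\cdot\bo|^{-1}\leq\me^{rL_\nu}$. Hence
\begin{equation}\label{Hsmall}
\|H_\nu\|_{w_{\nu+1}}\leq4\me^{rL_\nu}\varepsilon_\nu .
\end{equation}
The right-hand sides have sum $O(\varepsilon)$, which is at most one if $c$ is small. For large $h_0$ we conclude that
\[
\|P_{\nu+1}\|_{w_{\nu+1}}\leq\me^2\|R_\nu\|_{w_{\nu+1}}\leq2\me^2\varepsilon\exp(-r2^{-\nu-3}L_{\nu+1}^2)\leq\varepsilon_{\nu+1}.\qedhere
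\]
\end{proof}

\emph{Convergence.} We work on the set $\cO_\gamma:=\bigcap_\nu\cO_\nu$. By \eqref{step}, the product
\[
T_\nu=\me^{Y_0}\me^{H_0}\cdots\me^{Y_{\nu-1}}\me^{H_{\nu-1}}
\]
conjugates $N+P$ to $N_\nu+P_\nu$. In a Banach algebra, if $\sum\|X_\nu\|<\infty$, then the products $\me^{X_0}\cdots\me^{X_\nu}$ and their inverses converge, and the limits lie within $\exp(\sum\|X_\nu\|)-1$ of $I$.

Under (A2$'$), all $w_\nu$ dominate $w=r|k|/4$. By \eqref{summable} and \eqref{Hsmall},
\[
\sum_\nu(\|Y_\nu\|_w+\|H_\nu\|_w)\leq C\varepsilon\gamma^{-4}.
\]
We take $\Phi=\lim T_\nu$ and $Z^\infty=\sum\widehat N_\nu$.

Under (A2) we undo the diagonal flows. With $G_0=I$ and the Hamiltonian functions $\widetilde Y_\nu=G_\nu Y_\nu G_\nu^{-1}$, put
\[
\Phi_\nu:=T_\nu G_\nu^{-1}=\me^{\widetilde Y_0}\cdots\me^{\widetilde Y_{\nu-1}} .
\]
This conjugates $N+P$ to
\[
N+\sum_{\mu<\nu}(\widehat N_\mu+Z_\mu)+G_\nu P_\nu G_\nu^{-1}.
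\]
For $w=q\log(1+|k|)$ we have $\|f\|_w\leq C_q\sigma_\nu^{-q/\alpha}\|f\|_{w_\nu}\leq C_q'K_\nu^q\|f\|_{w_\nu}$. Together with \eqref{G}, this gives
\begin{gather*}
\|\widetilde Y_\nu\|_w\leq C_qK_\nu^{q+2n+2}\Gamma_\nu\varepsilon_\nu,\\
\|\widehat N_\nu+Z_\nu\|_w+\|G_\nu P_\nu G_\nu^{-1}\|_w\leq C_qK_\nu^{q+2n+2}\varepsilon_\nu .
\end{gather*}
By \eqref{summable}, the sums of these bounds are $O(\varepsilon\gamma^{-4})$ and $O(\varepsilon)$ for each $q$. We take $\Phi=\lim\Phi_\nu$ and $Z^\infty=\sum(\widehat N_\nu+Z_\nu)$.

In both cases \eqref{final} holds. The transformations converge in $C^1(\T^n,\fM)$ and the remainders tend to zero, so we can pass to the limit in \eqref{conj}. Every operation used preserves commutation with $J$. Only the measure of $\cO_\gamma$ remains to be estimated.

\subsection{Measure estimate}

\begin{lemma}\label{measure}
The set of $\xi\in\cO$ at which \eqref{mel} fails has measure at most $CK^{n+2}\sqrt\gamma$.
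\end{lemma}

\begin{proof}
We may assume $\gamma\leq c_0/4$. Suppose that a divisor $d=d^{ss'}_{kij}$ violates \eqref{mel} at some point. By \eqref{Omega},
\[
|k\cdot\bo|\geq c_0/8,\qquad|si-s'j|\leq CK .
\]
It follows that $|d(\xi)-d(\xi')|\geq(c_0/16)|\xi-\xi'|$ on $\cO$. So this divisor excludes measure at most $C\gamma$. There are at most $CK^{n+2}\gamma^{-1/2}$ such divisors with $s\neq s'$ or $\min(i,j)\leq\gamma^{-1/2}$, and together they exclude at most $CK^{n+2}\sqrt\gamma$.

For the others, $s=s'$, and \eqref{Omega} gives $|\Omega_i-\Omega_j-(i-j)|\leq CK\sqrt\gamma$. Thus $|d|<\gamma$ implies $|\xi k\cdot\bo-l|\leq CK\sqrt\gamma$ with $l=s(i-j)$. This confines $\xi$ to an interval of length $CK\sqrt\gamma$ that depends only on $(k,l)$. There are at most $CK^{n+1}$ such pairs.
\end{proof}

Applying the lemma at each step, we obtain
\[
\mes([1,2]\setminus\cO_\gamma)\leq C\sum_\nu K_\nu^{n+2}\sqrt{\gamma_\nu}=C\sqrt\gamma\sum_\nu K_\nu^{-1}.
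\]
This completes the proof of Theorem \ref{red}.

\section{Appendix}

\subsection{Vectors of single exponential type}

\begin{lemma}\label{ladder}
If $\bo$ is of single exponential type, then for every $0<b<1$ there is a sequence $2\leq K_0<K_1<\cdots$ satisfying \eqref{scales}.
\end{lemma}

\begin{proof}
Write $\exp_q$ and $\log_q$ for $q$-fold iterates. The iterates of $F_q$ are $F_q^j(t)=\exp_q(2^j\log_qt)$, $j\in\Z$, whereas $F_{q+1}(t)=\exp_q((\log_qt)^2)$. Thus $F_q^j\leq F_{q+1}$ near infinity for each $j$.

We may therefore take $q\geq2$ in Definition \ref{defSE}. Put $F=F_q$. For large $t$ we have $F(t)\geq t^{\log t}$ and $F^{-1}(t)\leq t^b$. Also $\log(\log_qt)\leq2^{j-1}\log_qt$ for large $t$, that is, $\log t\leq F^{-1}(F^j(t))$. Hence
\begin{equation}\label{logsmall}
\log t=o(F^j(t))\qquad\text{for every fixed }j\in\Z .
\end{equation}

Call $K$ \emph{good} if $\log\Psi(K)\leq F^{-3}(K)$. We claim that for every large $M$, one of the numbers $M_j=F^{5j}(M)$, $0\leq j\leq n$, is good. Suppose not, and put $\psi_j=\log\Psi(M_j)$. Then
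\[
\psi_0>F^{-5n-3}(M_n),\qquad\psi_{j+1}>F^2(M_j)\geq2F(M_j)\geq2\psi_j .
\]
In particular $\psi_i\geq\psi_j+\psi_0$ for $i>j$. Choose $k_j\in\Z^n$ with $|k_j|\leq M_j$ and $|k_j\cdot\bo|=\me^{-\psi_j}$. These $n+1$ vectors are linearly dependent. Cramer's rule and Hadamard's inequality give a nontrivial relation $\sum_jc_jk_j=0$ with integers $|c_j|\leq M_n^n$. If $j$ is the first index with $c_j\neq0$, then
\[
\me^{-\psi_j}\leq\sum_{i>j}|c_i|\me^{-\psi_i}\leq nM_n^n\me^{-\psi_j-\psi_0}.
\]
So $F^{-5n-3}(M_n)<\log n+n\log M_n$, contradicting \eqref{logsmall}. This proves the claim.

Start from a large good $K_0$. Given a good $K_\nu$, put $M=\exp F^{-2}(K_\nu)$ and choose a good $K_{\nu+1}\in[M,F^{5n}(M)]$. By \eqref{logsmall},
\[
\log(K_\nu+\Psi(K_\nu))\leq2F^{-3}(K_\nu)\leq bF^{-2}(K_\nu)\leq b\log K_{\nu+1}.
\]
Finally, $K_{\nu+1}\leq F_{q+1}(M)=\exp F^{-1}(K_\nu)\leq\exp(K_\nu^b)$.
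\end{proof}

\subsection{Directional Brjuno vectors}

\begin{proposition}\label{example}
For every $n\geq3$ there is a directional Brjuno vector in $\R^n$ that is not a Brjuno vector.
\end{proposition}

\begin{proof}
Number the integer pairs $(h,l)$ with $h\geq2$ and $1\leq l\leq h$ lexicographically by $i=1,2,\dots$. The indices with a given $h$ form \emph{block} $h$. Put
\[
e_i=(h,l,0,\dots,0)\in\Z^{n-1},\qquad\beta_i=\beta(h)=(h^2\log h)^{-1}.
\]
Then $\sum_i\beta_i=\infty$, while $\sum_h\beta(h)<\infty$. For $k\in\Z^n$ let $k'$ denote its first $n-1$ components.

\emph{Step 1: prescribing the resonances.} We construct $\bo=(x,1)$, a constant $c>0$, and primitive vectors $k_i$ with $k_i'$ parallel to $e_i$ and $|k_{i+1}|\geq4|k_i|^2$, such that
\begin{gather}
\delta_i\leq k_i\cdot\bo\leq2\delta_i,\qquad\delta_i:=\me^{-\beta_i|k_i|},\label{ra}\\
|k\cdot\bo|\geq c\,\me^{-\sqrt{|k|}}\qquad\text{for }k\notin\textstyle\bigcup_i\Z k_i .\label{rb}
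\end{gather}
Call $x\in\R^{n-1}$ Diophantine if $\inf_{k\neq0}|k|^n|k\cdot(x,1)|>0$; almost every $x$ is. Choose a Diophantine $x_0$ and $c\leq1/2$ so that the inequality \eqref{rb} holds at $x_0$, with constant $2c$, for all $k\neq0$.

Suppose that $x_{i-1}$ is Diophantine and satisfies \eqref{ra} strictly for the indices below $i$. Suppose also that it satisfies \eqref{rb}, with constant $c(1+2^{1-i})$, for all nonzero $k$ that are not multiples of one of $k_1,\dots,k_{i-1}$. Take a reduced fraction $P/Q$ with $Q$ large and $|e_i\cdot x_{i-1}-P/Q|\leq1/Q$. Let $k_i$ be the primitive vector in the direction of $(Qe_i,-P)$. Then $Q\leq|k_i'|\leq|k_i|\leq C_iQ$, where $C_i$ denotes constants independent of $Q$. Let $x_*$ be the projection of $x_{i-1}$ on the hyperplane $e_i\cdot x=P/Q$, and let
\[
\Sigma=\big\{x_*+y+sk_i'/|k_i'|^2:\ y\perp e_i,\ |y|<1/Q,\ \delta_i<s<2\delta_i\big\}.
\]
On $\Sigma$ we have $k_i\cdot(x,1)=s$ and $|x-x_{i-1}|\leq4/Q$. For large $Q$, the strict inequalities \eqref{ra} therefore hold on $\Sigma$ for all indices up to $i$. If $0<|k|\leq Q^{1/(2n+2)}$, the relative change of $k\cdot(x,1)$ from its value at $x_{i-1}$ is at most $C_iQ^{-1/2}$. So \eqref{rb} persists for these $k$ with constant $c(1+2^{-i})$.

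Now let $|k|>Q^{1/(2n+2)}$ and $k\notin\Z k_i$. The proportion of $\Sigma$ on which $|k\cdot(x,1)|<\me^{-\sqrt{|k|}}$ is at most $C_iQ\me^{-\sqrt{|k|}}$, for the following reasons.
\begin{itemize}
\item If $k'$ is not a multiple of $k_i'$, its component orthogonal to $e_i$ has length at least $1/|e_i|$, and we integrate in $y$.
\item If $k'=\tau k_i'$, then $k\cdot(x,1)=\tau s+\kappa$, where $\kappa$ is a nonzero rational with denominator at most $|k_i|$. The set in question is empty unless $|\tau|\delta_i\geq1/(4|k_i|)$, and then we integrate in $s$.
\end{itemize}
The sum of these proportions tends to zero as $Q\to\infty$. We can thus choose a Diophantine $x_i\in\Sigma$ outside all these sets, and the induction continues. Taking $Q\geq2^i$ at each step, the $x_i$ converge to a point $x$ that satisfies \eqref{ra} and \eqref{rb}.

Define $j(i)$ by $2^{j(i)}<|k_i|\leq2^{j(i)+1}$. These integers are strictly increasing. By \eqref{ra}, the term $j(i)$ of the Brjuno series is at least $\beta_i-|k_i|^{-1}$. Hence the series diverges.

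\emph{Step 2: the seminorms.} Put $u_i=k_i/|k_i|$. By \eqref{ra}, $|k_i|\leq C|k_i'|$. For distinct $i,i'$ in block $h$ we get
\[
|u_i\wedge u_{i'}|\geq C^{-2}\frac{|e_i\wedge e_{i'}|}{|e_i||e_{i'}|}\geq\frac1{2C^2h},
\]
so $|u_i\cdot u_{i'}|\leq1-c_1h^{-2}$ for some $c_1>0$. Given $\rho>0$, choose $h_0$ so large that for all $h\geq h_0$,
\[
\rho_h:=\rho-4\sum_{h_0\leq h'<h}\beta(h')\geq\rho/2,\qquad8\beta(h)\leq c_1\rho h^{-2}.
\]
Then $\rho_h|u_i\cdot u_{i'}|\leq\rho_{h+1}$ for distinct $i,i'$ in block $h$.

Let $i$ belong to block $h\geq h_0$, and let $j(i)\leq j<j(i+1)$. Put
\[
\tau_j=2^{-j}\beta_i|k_i|,\qquad t_j=\rho_h-\sum_{j(i)\leq j'<j}\tau_{j'} .
\]
The $\tau_j$ belonging to one index $i$ have sum at most $4\beta_i$, so $t_j-\tau_j\geq\rho_{h+1}$. Define
\[
\mathcal B_j=\big\{y\in\R^n:\ |y|\leq\rho_h,\ \ |u_i\cdot y|\leq t_j,\ \ |u_{i'}\cdot y|\leq\rho_{h+1}\text{ for all }i'<i\text{ in block }h\big\}.
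\]
This symmetric convex body contains the ball of radius $\rho_{h+1}$, and the sequence $\mathcal B_j$ decreases. The support functions $\fn_j'(k)=\max_{y\in\mathcal B_j}k\cdot y$ are therefore decreasing seminorms bounded by $\rho|\cdot|$. Since $t_ju_i\in\mathcal B_j$, we have $\fn'_j(u_i)=t_j$, while $\fn'_{j+1}(u_i)\leq t_j-\tau_j$. For a multiple $k$ of $k_i$ in the shell $2^j<|k|\leq2^{j+1}$, this gives
\[
\fn'_j(k)-\fn'_{j+1}(k)\geq\tau_j|k|\geq\beta_i|k_i|\geq-\log|k\cdot\bo| .
\]

Every other $k$ in the shell satisfies the inequality in \eqref{rb}. Indeed, if $k\in\Z k_{i'}$ with $i'\neq i$, then $i'<i$ and $|k|\geq|k_i|/2\geq|k_{i'}|^2$, so \eqref{ra} applies. For these $k$, and $h_0$ large, $-\log|k\cdot\bo|\leq2\sqrt{|k|}\leq2^{1-j/2}|k|$. Consequently the seminorms
\[
\fn_j(k)=\fn'_j(k)+|k|\sum_{j'\geq j}2^{1-j'/2}
\]
satisfy \eqref{DB}, and they are bounded by $2\rho|\cdot|$ if $h_0$ is large. Since $\rho$ was arbitrary, $\bo$ is a directional Brjuno vector.
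\end{proof}

\end{document}
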